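\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{ON RELLICH'S THEOREM AND EMBEDDED EIGENVALUES FOR SUB-LAPLACIANS ON
CARNOT GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Helmholtz equation for the sub-Laplacian of a Carnot group is studied
outside a compact set. Rellich's uniqueness theorem is proved on every such
group: a solution whose squared $L^2$ norm over the ball of radius $R$ is
$o(R)$ vanishes near infinity. To our knowledge, this was open even on the
Heisenberg group, except for solutions with rotational symmetry. It follows
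that exterior problems have no embedded eigenvalues, and that an eigenfunction
embedded by a compactly supported potential has compact support. Such
eigenfunctions are excluded for several classes of groups and potentials. On
the first Heisenberg group they are shown to exist for some real, smooth,
compactly supported potentials.

\textbf{2020 Subject Classification: }35H20, 35R03, 35B60, 35P05

\textbf{Keywords}: sub-Laplacian, Carnot group, Rellich's theorem, embedded
eigenvalues
\end{abstract}

\section{Introduction}

Let $G$ be a Carnot group of dimension at least two. This is a simply
connected nilpotent Lie group whose Lie algebra has a decomposition
$\g=\g_1\oplus\dots\oplus\g_s$ with $[\g_1,\g_j]=\g_{j+1}$ and $\g_{s+1}=0$. A
basis $X_1,\dots,X_n$ of $\g_1$, regarded as left invariant vector fields,
defines the sub-Laplacian
\begin{equation}
L=-(X_1^2+\dots+X_n^2)  \label{L}
\end{equation}
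in $L^2(G)$. Its spectrum is absolutely continuous and fills $[0,\infty)$. For
$s=1$ one gets the Laplacian of $\R^n$. The simplest non-commutative example
is the Heisenberg group $\mathbf{H}^1=\R^3$, where
\begin{equation}
X_1=\partial_x-\tfrac y2\partial_t,\qquad X_2=\partial_y+\tfrac x2\partial_t .
\label{Heis}
\end{equation}
We ask whether a local perturbation of $L$ can trap a wave of positive energy.
The perturbation may be an obstacle, or a real bounded potential $v$ with
compact support:
\begin{equation}
H=L+v.  \label{H}
\end{equation}

In $\R^n$ the answer is negative, and the proof has two parts. By Rellich's
theorem \cite{R}, a square integrable solution of $-\Delta u=\lambda u$,
$\lambda>0$, defined outside a ball vanishes there. Unique continuation then
carries the zero inside. Kato \cite{Ka} extended the conclusion to potentials
of order $o(1/|x|)$. The known versions of the first part on non-commutative
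Carnot groups are much more limited. Garofalo and Shen \cite{GS} excluded
positive eigenvalues for perturbations of a Grushin operator. Banerjee and
Garofalo \cite{BG} obtained a Rellich type lower bound for Baouendi--Grushin
equations. The Heisenberg sub-Laplacian reduces to such an operator on
rotation invariant functions, but not on general ones. Commutator and
multiplier methods apply to potentials that are small or repulsive (see
\cite{FMRS}, \cite{M}). As far as we know, Rellich's theorem for solutions
without symmetry has remained open on every non-commutative Carnot group. The
second part is also in doubt. Bahouri \cite{Ba} showed that local unique
continuation on $\mathbf{H}^1$ can be destroyed by a smooth term of order zero
(see \cite{GL} for positive results under further assumptions).

Here we prove Rellich's theorem on all Carnot groups, with no symmetry
assumption and no restriction on the step $s$. We use the scheme that Kuchment
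and Vainberg \cite{KV} devised for periodic operators, and which goes back to
\cite{V} for constant coefficients. Square integrability forces the transform
of the source to vanish on the real part of the Fermi variety. Irreducibility
spreads this vanishing into the complex domain, so that the poles of the
resolvent cancel. A uniqueness theorem finishes the argument. The later
applications of this scheme known to us, such as \cite{IM}, \cite{Li}, and
\cite{LMT}, concern commutative groups of translations.

The scheme does not apply literally in our setting. On $\mathbf{H}^1$ the role
of the quasimomentum is played by the variable $\tau$ dual to $t$. The fiber
operator is a Landau Hamiltonian with eigenvalues $(2k+1)|\tau|$. The real
Fermi set thus consists of the isolated points $\tau=\pm\lambda/(2k+1)$, and
the resolvent is not meromorphic at $\tau=0$. We use the fact that these points
accumulate at zero. Vanishing on a piece of a real hypersurface is replaced by
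vanishing of infinite order at $\tau=0$, and the resolvent is replaced by the
inverse of a Dirichlet problem, which is meromorphic in all of $\C$. In this
form the argument needs no formulas for eigenfunctions, and it runs by
induction on the dimension of the group.

Section 2 collects the tools. Rellich's theorem is proved in Section 3. In
Section 4 we apply it to the operator (\ref{H}) and give three cases in which
there are no positive eigenvalues. Section 5 shows that some restriction is
needed: on $\mathbf{H}^1$ a real potential of class $C_0^\infty$ can create an
embedded eigenvalue.

\section{Dilations and central fibers}

We identify $G$ with $\g$ by the exponential map. Lebesgue measure is then a
Haar measure, and $\Sch(G)$ is the usual Schwartz space. Convolution is a
continuous operation on $\Sch(G)$. The dilation $\delta_\rho$ is the
automorphism acting on $\g_j$ as multiplication by $\rho^j$, and
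$Q=\sum j\dim\g_j$. We write $B_R$ for the open ball of radius $R$ about the
identity in the Carnot--Carath\'eodory distance of the fields $X_i$. For a
bounded open set $D$, let $\mathcal{H}(D)$ be the completion of
$C_0^\infty(D)$ in the norm $(\|w\|^2+\sum\|X_iw\|^2)^{1/2}$. Norms without a
subscript are $L^2$ norms.

The next lemma lists the known results about $L$ that will be used.

\begin{lemma}
\label{facts}

a) (\cite{F}) The operator $L$ is essentially self-adjoint on
$C_0^\infty(G)$. Thus the domain of its closure consists of all $u\in L^2$
such that $Lu\in L^2$ in the sense of distributions.

b) (\cite{Ho}) The operator $L+a$ is hypoelliptic for smooth $a$. The
embedding $\mathcal{H}(D)\subset L^2(D)$ is compact.

c) (\cite{Me}, \cite{Si}) The support of $\cos(t\sqrt L)g$ lies within
distance $|t|$ of the support of $g$.

d) (\cite{Hu}; see also Section 4.5 of \cite{FR}) If $m\in\Sch(\R)$, then
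$m(L)g=g*k_m$ with $k_m\in\Sch(G)$. The map $m\mapsto k_m$ is continuous from
$\Sch(\R)$ to $\Sch(G)$.

e) (\cite{Bo}) Let $a$ be real analytic in a connected open set $O$. If a
solution of $Lu+au=0$ in $O$ vanishes on a non-empty open subset, then it
vanishes in $O$.
\end{lemma}

Let $m$ be an even function whose Fourier transform is integrable and
supported in $[-R,R]$. Then $m(\sqrt L)$ is a superposition of the operators
$\cos(t\sqrt L)$ with $|t|\le R$. By c), it enlarges supports by at most $R$.

The dilations define the unitary group
$U_\theta g=e^{Q\theta/2}g\circ\delta_{e^\theta}$, and
$LU_\theta=e^{2\theta}U_\theta L$. This gives a substitute for polar
coordinates in the space of frequencies.

\begin{lemma}
\label{polar}There are a Hilbert space $\mathcal{K}$ and a unitary operator
$\F:L^2(G)\to L^2(\R,\mathcal{K})$ such that
\begin{equation}
(\F Lg)(r)=e^{2r}(\F g)(r),\qquad(\F U_\theta g)(r)=(\F g)(r-\theta).
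\label{F}
\end{equation}
In particular, $L$ has no eigenvalues. If $g\in C_0^\infty(G)$, then $\F g$ is
smooth and bounded, and $g\mapsto(\F g)(r)$ is continuous on $C_0^\infty(G)$
for each $r$.
\end{lemma}

\textbf{Proof}. If $g\in L^2$ and $Lg=0$, then all $X_ig$ vanish, so $g$ is
constant and hence zero. Therefore $N=\frac12\log L$ is a self-adjoint
operator, and $U_\theta^{-1}NU_\theta=N+\theta$. The groups $e^{isN}$ and
$U_\theta$ satisfy the Weyl relations, and (\ref{F}) is the Stone--von Neumann
theorem (Theorem VIII.14 in \cite{RS}). The generator of $U_\theta$ is a first
order differential operator with polynomial coefficients, and $\F$ turns it
into $-d/dr$. So for $g\in C_0^\infty$ all derivatives of $\F g$ are square
integrable, and the remaining claims follow from the Sobolev embedding on $\R$.

Now let $s\ge2$. Choose a line in $\g_s$, and let $Z$ be the corresponding
central subgroup. The quotient $G'=G/Z$ is a Carnot group with the same first
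layer, so $2\le\dim G'=\dim G-1$. A choice of a graded complement to the line
gives coordinates $(x,t)\in G'\times\R$ on $G$. Since $Z$ is central,
\[
X_i=X_i'+a_i(x)\partial_t ,
\]
where $X_i'$ are the corresponding fields on $G'$ and $a_i$ are real
polynomials. Let $L'$ be the sub-Laplacian of $G'$, and put
\[
\widehat u(\tau)=\int u(\cdot,t)e^{-i\tau t}dt .
\]

\begin{definition}
The \textbf{fiber} of $L$ at $\tau\in\C$ is the operator on $G'$ given by
\begin{equation}
L(\tau)=-\sum_j(X_j'+i\tau a_j)^2=L'+\tau L_1+\tau^2L_2 ,  \label{fiber}
\end{equation}
where $L_1=-i\sum(X_j'a_j+a_jX_j')$ and $L_2=\sum a_j^2$.
\end{definition}

Thus $\widehat{Lu}(\tau)=L(\tau)\widehat u(\tau)$. The fibers depend
analytically on $\tau$ once they are confined to a bounded domain.

\begin{lemma}
\label{dirichlet}For every compact $K'\subset G'$ there are a bounded open set
$D\supset K'$ and a closed discrete set $\Lambda\subset\C$, with
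$0\notin\Lambda$, such that
\[
L(\tau)-1:\mathcal{H}(D)\to\mathcal{H}(D)^*
\]
is invertible for $\tau\notin\Lambda$. The inverse is holomorphic in
$\C\setminus\Lambda$.
\end{lemma}

\textbf{Proof}. The Dirichlet spectrum of $L'$ in the unit ball of $G'$ is a
discrete sequence $\mu_j$, by Lemma \ref{facts} b). In the ball of radius
$\rho$ it is $\rho^{-2}\mu_j$. Let $D$ be such a ball, containing $K'$, with
$\rho^2\ne\mu_j$ for all $j$. The operator $L'+1$ is an isomorphism of
$\mathcal{H}(D)$ onto its dual. The difference $(L(\tau)-1)-(L'+1)$ is a
polynomial in $\tau$. Its coefficients are bounded from $\mathcal{H}(D)$ to
$L^2(D)$, and so compact from $\mathcal{H}(D)$ to $\mathcal{H}(D)^*$. Since
$L(0)-1$ is invertible, the analytic Fredholm theorem (Theorem VI.14 in
\cite{RS}) applies.

\section{The Rellich type result}

The complement of a compact set in $G$ has exactly one unbounded component,
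because $\dim G\ge2$. Our main statement is the following.

\begin{theorem}
\label{rellich}Let $G$ be a Carnot group, $K\subset B_{R_0}$ a compact set,
and $\lambda>0$. Suppose that $Lu=\lambda u$ in $G\setminus K$ and
\begin{equation}
\liminf_{R\to\infty}\frac1R\int_{B_R\setminus B_{R_0}}|u|^2=0 .
\label{growth}
\end{equation}
Then $u$ vanishes in the unbounded component of $G\setminus K$.
\end{theorem}

\textbf{Proof}. For $s=1$ this is the classical theorem \cite{R}. We let
$s\ge2$ and argue by induction on $\dim G$, so the theorem may be used on
$G'$. A dilation reduces the problem to $\lambda=1$. The solution is smooth
outside $K$. After multiplying it by a cut-off function that vanishes near $K$
and equals one near infinity, we have
\begin{equation}
u\in C^\infty(G),\qquad(L-1)u=f\in C_0^\infty(G),  \label{eq}
\end{equation}
and (\ref{growth}) still holds. The first step is to see that the source $f$
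vanishes at the energy in question.

\begin{lemma}
\label{real}Let $u$ satisfy (\ref{growth}) and (\ref{eq}). Then $(\F f)(0)=0$.
If $f=0$, then $u=0$.
\end{lemma}

\textbf{Proof of the lemma}. Take a real even $\varphi\in\Sch(\R)$ with
$\varphi(0)=1$ and with Fourier transform supported in $[-1,1]$. Put
\[
m_R(\mu)=\varphi(R(\mu-1))+\varphi(R(\mu+1)),\qquad T_R=m_R(\sqrt L).
\]
The operator $T_R$ is self-adjoint and enlarges supports by at most $R$. For
$R\ge1$ we have $|(\mu^2-1)m_R(\mu)|\le C/R$, so $\|(L-1)T_R\|\le C/R$. For
$g\in C_0^\infty(G)$, Lemma \ref{polar} gives
\begin{equation}
R\|T_Rg\|^2=R\int m_R(e^r)^2\|(\F g)(r)\|_{\mathcal{K}}^2\,dr
\longrightarrow\|\varphi\|^2\|(\F g)(0)\|_{\mathcal{K}}^2  \label{window}
\end{equation}
as $R\to\infty$. Indeed, the region $|r|>1$ contributes $O(1/R)$. In the
region $|r|\le1$ one takes $Rr$ as a new variable and uses dominated
convergence.

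For large $R$ the function $T_R^2f$ belongs to the domain of $L$ and has
compact support in $B_{3R}$. Hence
\[
\|T_Rf\|^2=(f,T_R^2f)=(u,(L-1)T_R^2f)\le\frac CR\|u\|_{L^2(B_{3R})}\|T_Rf\| .
\]
So $R\|T_Rf\|^2\le C^2R^{-1}\|u\|^2_{L^2(B_{3R})}$. Now (\ref{growth}) and
(\ref{window}) imply that $(\F f)(0)=0$.

Suppose that $f=0$, and let $g\in C_0^\infty(G)$. The function
\[
n_R(\mu)=\frac{m_R(\mu)-m_R(1)}{\mu^2-1}
\]
is even and entire of exponential type at most $R$. It is square integrable on
$\R$ together with its derivative. Its Fourier transform is therefore
integrable and supported in $[-R,R]$. Thus $n_R(\sqrt L)g$ is a compactly
supported element of the domain of $L$, and
\[
(u,T_Rg)-m_R(1)(u,g)=(u,(L-1)n_R(\sqrt L)g)=0 .
\]
By (\ref{window}), $|(u,T_Rg)|\le C_gR^{-1/2}\|u\|_{L^2(B_{2R})}$ for large
$R$. This tends to zero along a sequence, while $m_R(1)\to1$. So $(u,g)=0$,
which proves the lemma.

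Next we divide by $L-1$ on the real spectrum. In $\R^n$ this step is Agmon's
division lemma \cite{A}.

\begin{lemma}
\label{divide}If $f\in C_0^\infty(G)$ and $(\F f)(0)=0$, then $f=(L-1)u_*$ for
some $u_*\in\Sch(G)$.
\end{lemma}

\textbf{Proof of the lemma}. The formula
$(\F u_*)(r)=(\F f)(r)/(e^{2r}-1)$ defines a solution $u_*\in L^2(G)$, because
$\F f$ is smooth and vanishes at zero. Choose $\chi\in C_0^\infty(-1,1)$ equal
to one near zero, and recall that $N=\frac12\log L$. We show that
$(1-\chi(N))u_*$ and $\chi(N)u_*$ both belong to $\Sch(G)$.

The first function is $m(L)f$, where
$m(\mu)=(1-\chi(\frac12\log\mu))/(\mu-1)$. This $m$ is smooth on $[0,\infty)$,
and $|m^{(k)}(\mu)|\le C_k(1+\mu)^{-k}$. Use a partition of unity
$1=\psi_0(\mu)+\sum_{j\ge1}\psi(4^{-j}\mu)$ on $[0,\infty)$, with
$\psi_0\in C_0^\infty(\R)$ and $\psi\in C_0^\infty(0,\infty)$. The term with
$\psi_0$ is in $\Sch(G)$ by Lemma \ref{facts} d). For any integer $M\ge0$ the
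$j$th term equals
\[
4^{-jM}\,(L^Mf)*\left(2^{jQ}\,k_{m_j}\circ\delta_{2^j}\right),\qquad
m_j(\mu)=m(4^j\mu)\mu^{-M}\psi(\mu).
\]
For fixed $M$ the functions $m_j$ are bounded in $\Sch(\R)$, so the kernels
$k_{m_j}$ are bounded in $\Sch(G)$. A given seminorm of the $j$th term is thus
$O(4^{-jM}2^{jC})$, where $C$ depends on the seminorm but not on $M$. Taking
$M$ large, we see that the series converges in $\Sch(G)$.

For the second function we use the hypothesis. Put
\[
g_r=\frac{\chi(r)}{e^{2r}-1}\,(f-U_rf).
\]
This is a smooth function of $r$, supported in $(-1,1)$, with values in the
space of smooth functions supported in a fixed ball. By (\ref{F}),
$(\F U_rf)(r)=(\F f)(0)=0$. Consequently
\begin{equation}
(\F g_r)(r)=\chi(r)(\F u_*)(r).  \label{diag}
\end{equation}
Expand $g_r=\sum_{l\in\mathbf{Z}}e^{ilr}g^{(l)}$ on $(-\pi,\pi)$. The
functions $g^{(l)}$ are supported in the same ball, and each of their $C^k$
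norms decays faster than any power of $|l|$. Let
$\chi_1\in C_0^\infty(-\pi,\pi)$ be equal to one on $[-1,1]$. Applying $\F$
and using (\ref{diag}), one checks that
\[
\chi(N)u_*=\sum_l\chi_1(N)e^{ilN}g^{(l)} .
\]
The operator $\chi_1(N)e^{ilN}$ is a function of $L$. This function is
supported in a fixed compact subset of $(0,\infty)$, and its $C^k$ norms grow
polynomially in $l$. By Lemma \ref{facts} d), the series converges in
$\Sch(G)$. The lemma is proved.

The difference $u-u_*$ solves the homogeneous equation in $G$ and satisfies
(\ref{growth}). By Lemma \ref{real} it is zero, so $u\in\Sch(G)$. We can now
pass to complex values of $\tau$. Let $K'\subset G'$ be a closed Euclidean
ball, in the exponential coordinates, such that $\supp f\subset K'\times\R$.

\begin{lemma}
\label{complex}The function $u$ is supported in $K'\times\R$.
\end{lemma}

\textbf{Proof of the lemma}. Since $u\in\Sch(G)$, the function
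$\widehat u(\tau)$ is smooth in $\tau\in\R$ with values in $\Sch(G')$. The
function $\widehat f(\tau)$ is entire, and its values are supported in $K'$.
Let $u_k$ and $f_k$ be the Taylor coefficients of these functions at $\tau=0$.
From $(L(\tau)-1)\widehat u(\tau)=\widehat f(\tau)$ and (\ref{fiber}) we get
\begin{equation}
(L'-1)u_k=f_k-L_1u_{k-1}-L_2u_{k-2},\qquad u_{-1}=u_{-2}=0 .  \label{rec}
\end{equation}
Suppose that $u_{k-1}$ and $u_{k-2}$ are supported in $K'$. Then $u_k$ is a
square integrable solution of $L'u_k=u_k$ in the connected set
$G'\setminus K'$. By the theorem for $G'$, it vanishes there. Hence all $u_k$
are supported in $K'$.

We do not yet know that $\widehat u$ is analytic, so we compare it with a
function that is. Take $D$ and $\Lambda$ from Lemma \ref{dirichlet}, and let
\[
w(\tau)=(L(\tau)-1)^{-1}\widehat f(\tau)\in\mathcal{H}(D),\qquad
\tau\in\C\setminus\Lambda .
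\]
The Taylor coefficients of $w$ at zero solve the recursion (\ref{rec}) in
$\mathcal{H}(D)$. So do the functions $u_k\in C_0^\infty(D)$. As $L'-1$ is
injective on $\mathcal{H}(D)$, the two sequences coincide. The restriction of
$w(\tau)$ to $D\setminus K'$ is therefore a holomorphic function of $\tau$
with a zero of infinite order at the origin. The set $\C\setminus\Lambda$ is
connected, so this restriction is identically zero.

Thus $w(\tau)$ is supported in $K'$, away from the boundary of $D$. Extended
by zero, it solves $(L(\tau)-1)w(\tau)=\widehat f(\tau)$ on the whole of $G'$.
For a compact interval $J\subset\R\setminus\Lambda$ consider
\[
u_J(\cdot,t)=\int_Je^{i\tau t}\left(\widehat u(\tau)-w(\tau)\right)d\tau .
\]
This function belongs to $L^2(G)$ and satisfies $Lu_J=u_J$ in the sense of
distributions. By Lemma \ref{facts} a) and Lemma \ref{polar}, it is zero. So
$\widehat u(\tau)=w(\tau)$ for almost every real $\tau$, and the lemma follows.

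To finish the proof of the theorem, we return to the original solution. It
agrees with the modified one near infinity. By Lemma \ref{complex}, it
vanishes on a non-empty open subset of the unbounded component of
$G\setminus K$. By Lemma \ref{facts} e), it vanishes on that entire component.
The theorem is proved.

No boundary condition entered the proof. This settles the case of obstacles.

\begin{corollary}
Let $\Omega\subset G$ be a connected open set with compact complement, and let
$\lambda>0$. The equation $Lu=\lambda u$ has no non-zero solutions in
$L^2(\Omega)$. In particular, no realization of $L$ in $L^2(\Omega)$ has a
positive eigenvalue, whatever the boundary conditions.
\end{corollary}

\section{Compactly supported potentials}

Let $v$ be real, bounded, and supported in a compact set $K$ with connected
complement. Any compactly supported potential has this property for a large
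Euclidean ball $K$. By Lemma \ref{facts} b), $v$ is a relatively compact
perturbation of $L$. The essential spectrum of the operator (\ref{H}) is thus
$[0,\infty)$.

\begin{theorem}
\label{potential}Every eigenfunction of $H$ with a positive eigenvalue is
supported in $K$. The positive eigenvalues have finite multiplicity and no
finite accumulation point. There are no positive eigenvalues at all in each of
the following cases:

a) $\g_1$ contains a non-zero central element of $\g$, that is, $G$ has a
direct factor $\R$;

b) $v$ coincides on $K$ with a function $v_0$ that is real analytic near $K$;

c) $v$ coincides on $K$ with a bounded measurable function $v_0$ that depends
only on the coordinates in $\g_1$.
\end{theorem}

\textbf{Proof}. Let $Hu=\lambda u$ with $u\in L^2(G)$ and $\lambda>0$. By
Theorem \ref{rellich}, $u$ is supported in $K$. Convolution from the left with
a smooth approximate identity commutes with $L$. So $u$ is a limit, in the
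graph norm of $L$, of smooth functions supported in a fixed ball $D$. In
particular, $u$ is an eigenfunction of the Dirichlet problem for $H$ in $D$.
That problem has discrete spectrum, which gives the second claim.

a) An orthogonal change of the basis $X_i$ does not change $L$, so we may
assume that $X_1$ is central. Then $G=\R\times G_1$ and
$L=-\partial_p^2+L_{G_1}$, where $p$ is the coordinate on $\R$. We use the
usual Carleman argument. For $\kappa>0$,
\[
e^{\kappa p^2/2}Le^{-\kappa p^2/2}=S+A,\qquad
S=-\partial_p^2-\kappa^2p^2+L_{G_1},\quad A=\kappa(2p\partial_p+1).
\]
Here $S$ is symmetric, $A$ is skew-symmetric, and
$[S,A]=4\kappa(-\partial_p^2+\kappa^2p^2)\ge4\kappa^2$. Hence
\begin{equation}
2\kappa\|e^{\kappa p^2/2}u\|\le\|e^{\kappa p^2/2}Lu\|  \label{carleman}
\end{equation}
for $u\in C_0^\infty(G)$. By the approximation above, (\ref{carleman}) holds
for every compactly supported $u$ in the domain of $L$. Since
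$|Lu|\le C|u|$, a large $\kappa$ gives $u=0$.

b) Let $O\supset K$ be an open set in which $v_0$ is analytic. Since $u$
vanishes outside $K$, it solves $(L+v_0-\lambda)u=0$ in $O$. Every component
of $O$ contains points outside $K$. So $u=0$ by Lemma \ref{facts} e).

c) In this case $(L+v_0-\lambda)u=0$ on all of $G$. Suppose that $u\ne0$ and
$s\ge2$. The function $\widehat u(\tau)$ is entire and satisfies
$(L(\tau)+v_0-\lambda)\widehat u(\tau)=0$. Its first non-zero Taylor
coefficient is a compactly supported $L^2$ solution of the same equation on
$G'$. Repeating this step, we reach a non-zero compactly supported solution of
$(-\Delta+v_0-\lambda)u=0$ in $\R^n$. This contradicts (\ref{carleman}), and
the proof is complete.

\section{Smooth potentials on the Heisenberg group}

By Theorem \ref{potential}, an embedded eigenvalue can only come from a
compactly supported solution. Bahouri's examples \cite{Ba} suggest that such
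solutions may exist, but they are local. We need a real potential and a
solution that vanishes outside a compact set. The construction below passes
from one mode to the next in ever thinner layers, following Pli\'s \cite{P}.
Filonov \cite{Fi} used a construction of this type to obtain a compactly
supported solution of an elliptic equation with non-Lipschitz coefficients.

\begin{theorem}
\label{example}Let $G=\mathbf{H}^1$. For every $\lambda>0$ there are real
functions $v,u\in C_0^\infty(G)$, $u\ne0$, such that $(L+v)u=\lambda u$.
\end{theorem}

\textbf{Proof}. We first move the problem to the unit sphere $S^3\subset\C^2$.
Use the coordinates $\zeta_1=e^{i\phi_1}\cos\eta$,
$\zeta_2=e^{i\phi_2}\sin\eta$, where $0\le\eta\le\pi/2$, and put
\[
Y=\tan\eta\,\partial_{\phi_1}-\cot\eta\,\partial_{\phi_2},\qquad
\nabla=(\partial_\eta,Y),\qquad
M=-\partial_\eta^2-2\cot2\eta\,\partial_\eta-Y^2 .
\]
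The fields $\partial_\eta,Y$ form an orthonormal frame of the complex tangent
planes of $S^3$. So $M$ is the operator of the form $\int_{S^3}|\nabla u|^2$,
and it is smooth on the whole sphere.

In the coordinates (\ref{Heis}) let $z=x+iy$ and $w=|z|^2+4it$. The Cayley map
\[
\zeta_1=\frac{2z}{1+w},\qquad\zeta_2=\frac{1-w}{1+w}
\]
is a diffeomorphism of $\mathbf{H}^1$ onto $S^3\setminus\{(0,-1)\}$. Both
$X_1+iX_2$ and $\partial_\eta-iY$ annihilate $\zeta_1$ and $\zeta_2$, so these
fields are proportional. For real $u$ it follows that $|\nabla u|^2$ is a
smooth positive multiple of $(X_1u)^2+(X_2u)^2$. Hence there are smooth
positive functions $\rho_1,\rho_2$ on $\mathbf{H}^1$ with
\[
\rho_1Mu=-\sum X_i(\rho_2^2X_iu)=\rho_2L(\rho_2u)-\rho_2(L\rho_2)u .
\]
The solid torus $\{\eta\le\pi/4\}$ is compact in $\mathbf{H}^1$. If
$Mu=Wu$, then $\rho_2u$ solves $L(\rho_2u)=W_1\rho_2u$ with
$W_1=(L\rho_2)/\rho_2+\rho_1W/\rho_2^2$. One can then take $v$ equal to
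$\lambda-W_1$ on the torus and cut it off outside. It remains to prove the
following statement.

\begin{lemma}
There are real $u,W\in C^\infty(S^3)$ such that $Mu=Wu$, $u\ne0$, and $u=0$
for $\eta\ge\pi/4$.
\end{lemma}

\textbf{Proof of the lemma}. For $k=(k',k'')\in\mathbf{Z}^2$ put
$p(\eta)=k'\tan\eta-k''\cot\eta$. Let $F(\eta)>0$ and $q=-F'/F$. The function
$F(\eta)\cos(k\cdot\phi)$ is annihilated by $M$ if
\begin{equation}
q'=q^2-p^2-2q\cot2\eta .  \label{riccati}
\end{equation}
For $j\ge j_0$, with $j_0$ large, set
\[
\eta_j=\frac\pi4-\frac1j,\qquad\xi_j=j^2(\eta-\eta_j),\qquad
I_j=\{-1/2\le\xi_j\le3/2\}.
\]
On $I_j$ we have $\xi_{j+1}=\xi_j-1+O(1/j)$. The linear map
$k\mapsto(p(\eta_j),p'(\eta_j))$ has a uniformly bounded inverse on $\R^2$. We
can therefore choose $k_j\in\mathbf{Z}^2$, $|k_j|=O(j^6)$, so that the
corresponding function $p_j$ satisfies $p_j(\eta_j)=j^4+O(1)$ and
$p_j'(\eta_j)=j^6+O(1)$. Then $p_j=j^4(1+\xi_j+O(j^{-2}))$ on $I_j$.

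Let $q_j$ be the solution of (\ref{riccati}) with $p=p_j$ that equals $p_j$ at
the right end of $I_j$. As long as $d=q_j-p_j$ satisfies $|d|\le j^3$, we have
$d'=d(2p_j+d)+O(j^6)$. At $|d|=j^3$ the first term has modulus at least
$j^7/2$, so $d'$ has the sign of $d$. Moving to the left, the solution cannot
leave the strip $|d|\le j^3$. Thus
\begin{equation}
q_j=j^4(1+\xi_j+O(1/j))\quad\mbox{on }I_j .  \label{rate}
\end{equation}
By (\ref{riccati}), each derivative of $q_j$ is bounded by a power of $j$.
Define $F_j>0$ on $I_j$ by $F_j'=-q_jF_j$, with $F_{j_0}(\eta_{j_0})=1$ and
$F_{j+1}(\eta_{j+1})=F_j(\eta_{j+1})$. From (\ref{rate}) we get
$q_j-q_{j+1}=j^4(1+O(1/j))$ on $I_j\cap I_{j+1}$, and hence
\begin{equation}
\log(F_{j+1}/F_j)=j^2\xi_{j+1}(1+O(1/j))  \label{ratio}
\end{equation}
there. Also $F_j(\eta_{j+1})\le e^{-j^2}F_j(\eta_j)$, and
$F_j\le e^{j^2}F_j(\eta_j)$ on $I_j$. So $F_j$ and each of its derivatives
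tend to zero faster than any power of $j$.

Take $\chi\in C_0^\infty(-1/3,4/3)$ equal to one on $[-1/4,5/4]$, and put
\[
U=\sum_{j\ge j_0}\chi(\xi_j)F_j(\eta)\cos(k_j\cdot\phi)\qquad
\mbox{for }\eta\ge\eta_{j_0}.
\]
This function is smooth and vanishes for $\eta\ge\pi/4$. For
$\eta\le\eta_{j_0}$ let $U=F(\eta)\cos(k\cdot\phi)$ with $k=k_{j_0}$. Here $F$
is smooth and positive for $\eta>0$, equals $F_{j_0}$ near $\eta_{j_0}$, and
equals $\cos^{|k'|}\eta\,\sin^{|k''|}\eta$ near zero. Near $\eta=0$ the
function $U$ is then the real part of a monomial in
$\zeta_1,\zeta_2,\bar\zeta_1,\bar\zeta_2$, and a direct computation gives
\[
MU=2\left(|k'k''|-k'k''+|k'|+|k''|\right)U .
\]
So in the region $\eta\le\eta_{j_0}$ we have $MU=WU$ with a smooth function
$W(\eta)$ that is constant near $0$ and vanishes near $\eta_{j_0}$. We put
$u=U$ in this region.

For $\eta\ge\eta_{j_0}$ the error $E=MU$ is supported in the layers
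$-1/3\le\xi_j\le-1/4$ and $5/4\le\xi_j\le4/3$, where the $j$th term is cut
off. In each such layer exactly one other term is present. Its number is
$i=j\pm1$, it is not cut off, and $F_j\le e^{-j^2/5}F_i$ by (\ref{ratio}).
Consequently, in this layer every derivative of $U$ is $O(j^CF_i)$ and every
derivative of $E$ is $O(j^Ce^{-j^2/5}F_i)$, with $C$ depending on the order of
the derivative. Since $Y\cos(k_i\cdot\phi)=-p_i\sin(k_i\cdot\phi)$ and
$p_i\ge1$, we also have
\[
U^2+|\nabla U|^2\ge F_i^2/2 .
\]
The quotient $E/U$ may still be singular at the zeros of $U$. A quadratic
correction removes this difficulty. Put
\[
\beta=\frac{E}{2(U^2+|\nabla U|^2)}
\]
in the layers and $\beta=0$ elsewhere, and let $u=U+\beta U^2$. The function
$\beta$ is smooth for $\eta<\pi/4$, and in the layer above each of its
derivatives is $O(j^Ce^{-j^2/5}/F_i)$. In particular, $|\beta U|\le1/2$ if
$j_0$ is large. The product rule gives
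\[
Mu=E-2\beta|\nabla U|^2+U\left(UM\beta+2\beta E-4\nabla\beta\cdot\nabla U\right),
\]
and $E-2\beta|\nabla U|^2=2\beta U^2$. Therefore $Mu=Wu$ with
\[
W=\frac{2\beta U+UM\beta+2\beta E-4\nabla\beta\cdot\nabla U}{1+\beta U}.
\]
This function vanishes outside the layers. In the layers all its derivatives,
and those of $\beta U^2$, decay faster than any power of $j$. So $u$ and $W$
extend smoothly by zero to $\eta\ge\pi/4$. This proves the lemma and the
theorem.

\section{Comments}

1. The rate in (\ref{growth}) cannot be improved in the class of all Carnot
groups, as spherical waves in $\R^n$ show. We do not claim that it is optimal
for each group. On $\mathbf{H}^1$, for instance, a Landau mode travelling along
the $t$-axis has squared norm of order $R^2$ in $B_R$.

2. We have treated only compactly supported perturbations. Lemmas \ref{real}
and \ref{divide} have natural analogs for rapidly decaying sources. Lemma
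\ref{complex}, however, compares the solution with a Dirichlet problem in a
bounded domain, and a different comparison would be needed for potentials that
merely decay. By Theorem \ref{example}, no decay condition by itself can
exclude embedded eigenvalues on $\mathbf{H}^1$.

3. Theorems \ref{potential} and \ref{example} show that the answer for general
bounded potentials depends on the group. Embedded eigenvalues occur on
$\mathbf{H}^1$ and do not occur on $\R\times\mathbf{H}^1$. We have not decided
this question for the higher Heisenberg groups. Theorem \ref{rellich} reduces
it, on any Carnot group, to the existence of a non-zero compactly supported
solution of the inequality $|Lu|\le C|u|$ with $Lu/u$ real.

\end{document}
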